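# Measurable solutions of Járai's functional equation are analytic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Járai asked whether every measurable or Baire solution of
$$f(x)=h\bigl(x,y,f(g_1(x,y)),\dots,f(g_n(x,y))\bigr)$$
is analytic when $h$ and the $g_j$ are analytic and the $g_j$ are submersions in $y$. We prove that it is, in every dimension and without any compactness assumption. The main step allows unrelated measurable functions on the right-hand side, and needs the equation only on a set of positive measure.

## 1. Introduction

This paper settles Járai's regularity problem for the equation
$$f(x)=h\bigl(x,y,f(g_1(x,y)),\dots,f(g_n(x,y))\bigr).\tag{1}$$
The maps $h,g_j$ are given and real analytic, and each $g_j$ is a submersion in the parameter $y$. The unknown $f$ is a vector-valued function of several real variables. After a change of variables, the equations of Cauchy and d'Alembert and the classical addition theorems have this form.

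Such equations are traditionally solved by differentiating them. The second part of Hilbert's fifth problem asks how far the assumption of differentiability can be dropped [1]. Járai's problem [7, 8] asks whether every solution of (1) that is measurable, or has the Baire property, is analytic.

Járai proved that these solutions are continuous, and that almost everywhere differentiable solutions are $C^\infty$. The passage from continuity to differentiability was obtained under additional hypotheses, such as a special form of $h$, bounded variation, or Hölder continuity together with a compactness condition on the $g_j$ (see [8]). That passage, and the one from $C^\infty$ to analytic, remained open in general. Światak [11] treated semilinear equations by hypoellipticity. Linear equations on planar webs were studied by Pirio [10] and Christ [3].

The difficulty is that (1) need not be a closed system. Averaging over $y$ shows that $f$ is more regular near $x$ than near the points $g_j(x,y)$. Under iteration, however, these points can leave every compact set.

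We prove the following.

1. If (1) holds on a set of positive measure, with arbitrary measurable functions in place of $f$ on the right, then $f$ is $3/4$-Hölder on a set of positive measure.
2. Every continuous solution of (1) is smooth.
3. Every measurable or Baire solution of (1) is analytic.

Most of the work goes into the first statement. The functions on the right may be truly irregular, so we replace them by better ones while keeping $f$ fixed. We enlarge the equation until every solution of its linearization is tangent to a family of exact solutions. A Newton iteration then removes the irregularity.

Several ideas come from elsewhere. The enlargement is a form of deflation of singular solutions [9], and we use Kuranishi's description of a solution set. The linear theory adapts the Weinberg–van Winter expansion from many-body theory, alternating least squares [2], and the Doeblin–Fortet inequality [4].

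Section 2 states the results and sets up the geometry. Section 3 treats linear systems and Section 4 removes the nonlinear obstructions. Section 5 proves the first statement and Section 6 proves the other two. Three lemmas on averaging operators are proved in the appendix.

## 2. Equations, leaves and cores

### The regularity problem

**Theorem 1.** *Let $X\subseteq\mathbb R^r$, $D\subseteq X\times\mathbb R^s$ and $W\subseteq D\times(\mathbb R^t)^n$ be open. Let $g_j:D\to X$ and $h:W\to\mathbb R^t$ be analytic. Assume that for every $x\in X$ there is a point $(x,y)\in D$ at which every $\partial_yg_j$ has rank $r$. If $f:X\to\mathbb R^t$ satisfies (1) on $D$ and is Lebesgue measurable or has the Baire property, then $f$ is analytic.*

*Proof.* The solution is continuous by Lemma 15. Lemma 16 deduces from Theorem 2 below that it is smooth. It is then analytic by Lemma 17. ∎

**Theorem 2.** *Let $h$ be analytic, and let $g_1,\dots,g_n$ be analytic maps into $\mathbb R^r$ with $\partial_yg_j$ of rank $r$. Let $f,u_1,\dots,u_n$ be Borel functions with values in finite-dimensional spaces. Suppose that*
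$$f(x)=h\bigl(x,y,u_1(g_1(x,y)),\dots,u_n(g_n(x,y))\bigr)$$
*on a Borel set $E\subseteq\mathbb R^r\times\mathbb R^s$ of positive measure. Then the projection of $E$ to $\mathbb R^r$ contains a compact set of positive measure on which $f$ is $3/4$-Hölder.*

### An example: hidden irregularity

Let $r=s=2$, $g_1=y$ and $g_2=(y_1,x_2+y_2)$. The equation $x_2=u_2(g_2)-u_1(g_1)$ is solved by $u_1(p)=u_2(p)=p_2+b(p_1)$, for any function $b$. So the $u_j$ need not be regular. To remove $b$ one must change both functions together, on the level sets of $y_1$. This is why we consider the foliations generated by several of the $g_j$.

### Leaves and averages

Until the end of Section 5 we work in the setting of Theorem 2. Write $P=(x,y)$, $g_0(P)=x$, $\ell=r+s$ and $[n]=\{1,\dots,n\}$.

Near a density point of $E$, choose analytic frames for the fibres of $g_0,\dots,g_n$. For nonempty $J\subseteq\{0,\dots,n\}$, the frames with index in $J$ generate a Lie algebra of vector fields. Its rank is locally constant off a null set. Fix a density point $P_*$ of $E$ at which all these ranks are locally constant.

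By Frobenius' theorem, each $J$ has an analytic chart at $P_*$, onto a product of two balls, whose slices are the integral manifolds. We call these slices *$J$-leaves*. The $j$-leaves are the fibres of $g_j$. Near $P_*$, $I$-leaves lie in $J$-leaves when $I\subseteq J$. A function is *$J$-invariant* if it is constant on $J$-leaves. A set is $J$-invariant if its indicator is.

Fix a small closed ball $B$ around $P_*$ inside all the charts. Fix a smooth function $0\le\chi\le1$, supported in the interior of $B$ and equal to $1$ on a smaller open ball $B_0$ around $P_*$. In the chart for $J$, Lebesgue measure disintegrates into smooth measures $\sigma$ on the leaves. Put
$$E_Ja(P)=\int_{J\text{-leaf of }P}a\,\chi\,d\sigma .$$
For $I\subseteq J$, the operator $E_I$ is symmetric on $L^2(\chi\,d\sigma)$ of each $J$-leaf.

A *word* is a product $E_{I_1}\cdots E_{I_m}$. Its *content* is $\bigcup I_k$. It is *rich* if it can be cut into $\ell$ consecutive blocks that all have the same content.

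**Lemma 3.** *Let $\varepsilon>0$. A rich word with content $J$ is the sum of two positive operators, one dominated by $C_\varepsilon E_J$ and one of norm at most $\varepsilon$ on $L^\infty$.*

### Cores and thick sets

Sets and functions are Borel and are taken modulo null sets. "Meets" means "meets in positive measure". We write $\|\cdot\|$ for the essential supremum, and $\|\cdot\|_S$ for the essential supremum on $S$.

A *core* is a set $K\subseteq B_0$ of positive measure such that, for some $c>0$, $E_I1_K\ge c$ on $K$ for every $I$. Every subset of $B_0$ of positive measure contains a core. To see this, repeatedly delete all leaves on which the remaining measure is below $c$. The total loss is $O(c)$, and the decreasing limit is a core.

A set $S\subseteq K$ is *$\theta$-thick for $J$* if
$$E_I1_{K\setminus S}\le\theta\ \text{ on }S\qquad\text{for all nonempty }I\subseteq J.$$
If $J$ is not mentioned, it is $\{0,\dots,n\}$. We always take $\theta<c/2$. The following facts are immediate.

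- Thickness parameters add under finite intersections, and when passing to a thick subset of a thick set.
- Countable unions and decreasing intersections of $\theta$-thick sets are $\theta$-thick.
- If $I\subseteq J$, an $I$-leaf that meets two sets thick for $J$ meets their intersection.
- A thick set of positive measure is a core. We call it a *thick subcore*.

**Lemma 4.** *For every $\theta>0$ there are a constant $C$ and a monotone assignment $N\mapsto N^*\supseteq N$ on subsets of $B_0$ such that $|N^*|\le C|N|$ and $K\setminus N^*$ is $\theta$-thick in $K$. The same holds inside each $J$-leaf for thickness for $J$, with a constant independent of the leaf.*

In particular, every set of small enough measure is avoided by a $\theta$-thick subcore.

### Operators

Let $\mathcal A_J$ be the closed algebra of operators on $L^\infty(K)$ generated by the bounded multipliers and the operators $1_KE_I1_K$ with $I\subseteq J$. Let $\mathcal R_J$ be the closed span of the products whose underlying word is rich with content $J$. We use the same names for matrices of such operators. They act separately on almost every $J$-leaf.

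The conditional expectation $\bar E_j=(E_j1_K)^{-1}E_j1_K$ lies in $\mathcal A_{\{j\}}$ and fixes the $j$-invariant functions.

If $T\in\mathcal A_J$ and $\varepsilon>0$, then every $S$ that is thick enough for $J$ satisfies
$$\|Ta\|_S\le\|T\|\,\|a\|_S+\varepsilon\|a\|.\tag{2}$$
Indeed, for a product of generators, induction on its length gives $\|T(1_{K\setminus S}a)\|_S=O(\theta)\|a\|$.

If $T\in\mathcal R_J$, Lemma 3 gives
$$|Ta|\le\varepsilon\|a\|+C_\varepsilon E_J|a|.\tag{3}$$

**Lemma 5.** *Let $T\in\mathcal A_{\{0,\dots,n\}}$ have $j$-invariant values. There is a constant $C$ with the following property. For every $\varepsilon>0$ there are a set $N$ with $|N|\le\varepsilon$ and a linear operator $\tilde T$, with smooth $j$-invariant values, such that all smooth $v$ on $B$ satisfy*
$$\|Tv-\tilde Tv\|_{K\setminus N}\le\varepsilon\|v\|_B,\qquad \|\nabla\tilde Tv\|_B\le C\|\nabla v\|_B+C_\varepsilon\|v\|_B .$$
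*If $T$ has a bounded kernel with respect to Lebesgue measure, this holds for all bounded $v$, without the term in $\nabla v$.*

## 3. Linear systems are stable on large sets

A *tuple* is $\varphi=(\varphi_1,\dots,\varphi_n)$, where $\varphi_j\in L^\infty(K;\mathbb R^{t_j})$ is $j$-invariant. It is *supported in $J\subseteq[n]$* if $\varphi_j=0$ for $j\notin J$. A tuple on $S\subseteq K$ is extended to $K$ by putting $\varphi_j=0$ on the $j$-leaves that do not meet $S$.

A *linear system* is an operator $L\varphi=\sum_jA_j\varphi_j$, where the $A_j$ are bounded matrix functions. Let $\ker_J$ be the space of tuples on $K$ that are supported in $J$ and killed by $L$.

We often argue on one leaf at a time. Subsets of a leaf and functions on it form Polish spaces under convergence in measure, and the relations from which we choose are analytic. The choices can therefore be made measurably in the leaf, by the Jankov–von Neumann theorem [5, 18.1].

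**Definition 6.** $L$ is *$J$-stable* on $K$ if there are $\theta,M>0$ such that:

(a) On almost every $J$-leaf, let $S$ be $\theta$-thick for $J$ and let $\varphi$ be a tuple on $S$ supported in $J$. Then some $\psi\in\ker_J$ satisfies
$$\|\psi\|\le M\|\varphi\|_S,\qquad\|\varphi-\psi\|_S\le M\|L\varphi\|_S .$$

(b) Modulo $\sum_{I\subsetneq J}\ker_I$, the space $\ker_J$ is finitely generated over the bounded $J$-invariant functions.

$L$ is *stable* if it is $J$-stable for all nonempty $J\subseteq[n]$.

By (a), solutions of $L\varphi=0$ on $\theta$-thick sets extend to $K$. Hence $J$-stability passes to $\theta/2$-thick subcores, with the same generators.

An *inverse for $J$* is an operator $G_J\in\mathcal A_J$, with values in the tuples supported in $J$, that has two properties. First, $LG_JL=L$ on these tuples. Second, $1-LG_J$ has norm at most $1$ on $L^2$ of almost every $J$-leaf.

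**Theorem 7.** *Every linear system is stable on arbitrarily thick subcores. A stable system has an inverse for every $J$.*

The proof is an induction on $J$, and uses three lemmas. In all three, $L$ is assumed to have inverses for all nonempty $I\subsetneq J$, and tuples are supported in $J$.

**Lemma 8.** *There are tuple-valued operators $T,G'\in\mathcal A_J$ such that*
$$\varphi=T\varphi+G'L\varphi+\gamma,\tag{4}$$
*where $\gamma=\sum_{I\subsetneq J}\gamma_I$ with $\gamma_I\in\ker_I$ and $\|\gamma_I\|\le C\|\varphi\|$. The operator $1-LG'$ is a contraction on $L^2$ of each leaf, and $T\in\mathcal R_J$. On each leaf, the image of the unit ball under $T$ has a $1/10$-net of size $q$, with $q$ independent of the leaf.*

*Proof.* Let $\varphi_I$ be the part of $\varphi$ supported in $I$. For nonempty $I\subsetneq J$ put $R_I\varphi=(1-G_IL)\varphi_{J\setminus I}$. Then
$$\varphi-R_I\varphi=G_IL\varphi+(\varphi_I-G_IL\varphi_I),\qquad LR_I=(1-LG_I)L,$$
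and the term $\varphi_I-G_IL\varphi_I$ lies in $\ker_I$.

Let $T_1$ be the product of all the $R_I$, or $\bar E_j$ if $J=\{j\}$. Put $T=T_1^{2\ell}$. Telescoping gives (4), and $1-LG'$ is a product of contractions $1-LG_I$.

Expand a matrix entry of $T_1$ as a sum over paths of indices. Wherever a path visits $j$ we may insert $\bar E_j$. A path that stays in a proper subset $I$ contributes zero, since $R_I$ ignores $\varphi_I$. So every remaining term has content $J$, and $T_1^\ell\in\mathcal R_J$.

By Lemma 3, $T_1^\ell$ is approximated by operators with bounded kernels on the leaves. These have uniformly bounded Hilbert–Schmidt norms. Thus the image of the unit ball under $T_1^\ell$ is totally bounded in $L^1$, uniformly in the leaf. By (3), the second factor $T_1^\ell$ makes it totally bounded in $L^\infty$. ∎

**Lemma 9.** *If $L$ is $J$-stable, it has an inverse for $J$.*

*Proof.* Work on a $J$-leaf; all constants are independent of the leaf. The adjoint of $L$ is $L^*z=(\bar E_jA_j^{\top}z)_{j\in J}$. Choose $\kappa>0$ with $\kappa LL^*\le1$, and put
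$$Z=(1-LG')(1-\kappa LL^*)=1-LG''.$$

We first prove that, for $z$ in the range of $L$,
$$\|Zz\|\le\tfrac12\|z\|+C\|z\|_2.\tag{5}$$
By stability, $z=L\varphi$ with $\|\varphi\|\le M\|z\|$. Apply Lemma 4 to $\{|z|>\lambda\|z\|_2\}$. This gives a $\theta$-thick set $S$ whose complement has measure $O(\lambda^{-2})$. After subtracting an element of $\ker_J$ from $\varphi$, we have $\|\varphi\|\le C\|z\|$ and $\|\varphi\|_S\le M\lambda\|z\|_2$. By (4) and (3),
$$\|(1-LG')z\|=\|LT\varphi\|\le C\varepsilon\|z\|+C_\varepsilon\bigl(\lambda\|z\|_2+\lambda^{-2}\|z\|\bigr).$$
Choose $\varepsilon$ small and then $\lambda$ large, and apply this to $(1-\kappa LL^*)z$. This proves (5).

Now let $z$ be in the range with $\|z\|\le1$, and put $z_m=Z^mz$. The norms $\|z_m\|_2$ decrease, so $\|z_m\|\le C$ by (5). Hence $z_m=L\varphi_m$ with $\|\varphi_m\|\le C$. It follows that
$$\|z_m\|_2^2\le C\|L^*z_m\|_2,\qquad \|z_m\|_2^2-\|z_{m+1}\|_2^2\ge\kappa\|L^*z_m\|_2^2 .$$
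Therefore $\|z_m\|_2\to0$ uniformly in $z$ and in the leaf. By (5), so does $\|z_m\|$. Thus the powers of $Z$ decay geometrically on the range of $L$.

Since $Z^m-Z^{m+1}=Z^mLG''$, the powers $Z^m$ converge geometrically to some $Z_\infty\in\mathcal A_J$. Put $G_J=\sum_{m\ge0}G''(Z^m-Z_\infty)$. Then $1-LG_J=Z_\infty$, which is an $L^2$ contraction and kills the range of $L$. ∎

The next lemma is the delicate one. We cannot simply discard the leaves on which the constants are bad. Doing so forces further deletions, and those could spoil the remaining leaves.

**Lemma 10.** *$L$ is $J$-stable on arbitrarily thick subcores of $K$.*

*Proof.* On each leaf choose a net $\zeta_1,\dots,\zeta_q$ as in Lemma 8. By (2) and (4), if $S$ is $\theta_0$-thick for $J$, then
$$\|\varphi-\gamma-T\varphi\|_S\le C_0\|L\varphi\|_S+\varepsilon\|\varphi\|,\tag{6}$$
where $\varepsilon\to0$ as $\theta_0\to0$. Put $c_0=1/(20C_0)$.

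Step 1 below gives a constant $C_1\ge1$ that depends only on the bounds in Lemma 8. Take $\theta_0$ so small that $\varepsilon C_1\le1/20$. By (3) we may also assume that $\|Ta\|\le1/20$ whenever $\|a\|\le2C_1$ and $a$ is supported on measure at most $\theta_0$ in the leaf.

Let $S$ be a subset of a leaf.

- An index $i$ is *$\tau$-active on $S$* if some tuple $\varphi$ on the leaf satisfies $\|\varphi\|\le1$, $\|L\varphi\|_S\le\tau$ and $\|T\varphi-\zeta_i\|\le1/10$.
- A *model of $i$ on $S$ with error $\tau$* is a tuple $\psi$ with $\|\psi-\zeta_i\|_S\le1/4$ and $\|L\psi\|_S\le\tau$. It is *exact* if $\tau=0$.

Thick subsets of a leaf are understood to be thick for $J$ and of positive measure.

*Step 1: expansion in models.* Let $S$ be $\theta_0$-thick and let $0<c\le c_0$. Suppose that each index that is $c$-active on $S$ has a model $\psi_i$ with error $\tau$ on a set $U\supseteq S$. We claim that for every $\varphi$ on $S$ there is a $\psi$ with
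$$\|\psi\|_U\le C_1\|\varphi\|_S,\quad\|L\psi\|_U\le2\tau\|\varphi\|_S,\quad\|\varphi-\psi\|_S\le\frac{\|L\varphi\|_S+2\tau\|\varphi\|_S}{c}.\tag{7}$$
Moreover, $\psi$ is a sum of multiples of the $\psi_i$ and of elements of $\ker_I$ with $I\subsetneq J$. The coefficients and these elements are $O(\|\varphi\|_S)$.

Start with the remainder $\varphi'=\varphi$, and write $\rho=\|\varphi'\|_S$. If $\|L\varphi'\|_S\le c\rho$, then $\varphi'/\rho$ makes some $i$ $c$-active. By (6), $\|\varphi'-\gamma-\rho\psi_i\|_S\le\rho/2$. Repeat with this new remainder. The successive values of $\rho$ sum to at most $2\|\varphi\|_S$. Either the remainder tends to zero, or we stop with $\rho<\|L\varphi'\|_S/c$. In both cases (7) holds.

*Step 2: from approximate to exact solutions.* Let $K_1$ be $\theta_0/2$-thick in $K$, and let $\theta$ satisfy $b_*:=(2q)^{q+1}\theta\le\theta_0/2$. Fix a leaf. Let $\mathcal B(b)$ be the set of indices that, for every $\tau>0$, are $\tau$-active on some $b$-thick subset of $K_1$. We claim that every index in $\mathcal B(\theta)$ has an exact model on a $b_*$-thick subset of $K_1$.

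The sets $\mathcal B(b)$ increase with $b$. So for some $b=(2q)^k\theta$ with $k\le q$ we have $\mathcal B(b)=\mathcal B(2qb)=:\mathcal B$. Choose $c\le c_0$ so that only indices in $\mathcal B$ are $c$-active on $2qb$-thick subsets. Let $\tau_k$ decrease very fast. By taking intersections, choose $qb$-thick sets $S_k$ on which every index in $\mathcal B$ is $\tau_k$-active.

Suppose that all indices in $\mathcal B$ have models with error $e$ on a $qb$-thick set $U$. Let $\varphi$ witness that $i$ is $\tau_k$-active on $S_k$. Apply Step 1 on $U\cap S_k$ to get $\psi$ on $U$. Define $\tilde\varphi_j=\psi_j$ on the $j$-leaves that meet $U$ but not $S_k$, and $\tilde\varphi_j=\varphi_j$ elsewhere. A $j$-leaf meeting both sets meets their intersection, so
$$\|\tilde\varphi\|\le C_1,\qquad\|L\tilde\varphi\|_{U\cup S_k}\le e':=C(e+\tau_k)/c .$$
Since $\tilde\varphi=\varphi$ on $S_k$, we also have $\|T\tilde\varphi-T\varphi\|\le1/20$. If $e'\le c_0$, then (6) shows that $\tilde\varphi-\gamma$ is a model of $i$ on $U\cup S_k$ with error $e'$.

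By (6) there are models on $S_l$ with error $\tau_l$. Add the sets $S_{l-1},\dots,S_k$ in turn. We obtain models on $S_k\cup\dots\cup S_l$ with error at most $\sum_{m\ge k}(C/c)^{m-k+1}\tau_m$. Take weak-* limits, first as $l\to\infty$ and then as $k\to\infty$. This gives exact models on $\limsup S_k$, which is $qb$-thick.

*Step 3: choosing the subcore.* We build increasing sets $N_m$, starting from $\emptyset$. Put $K^m=K\setminus N_m^*$, using Lemma 4 with parameter $\theta_0/2$.

Suppose that in some leaf there is a set $S\subseteq K^m$ with $\sigma(K^m\setminus S)<2b_*$ that carries an exact model of an index having none on $K^m$. Then add the part of $K^m\setminus S$ in that leaf to $N_m$. Doing this on all such leaves defines $N_{m+1}$.

Each leaf is used at most $q$ times, so $|\bigcup N_m|=O(qb_*)$. For small $\theta$, therefore, $K_1=\bigcap K^m$ is a $\theta_0/2$-thick subcore.

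Consider a leaf meeting $K_1$ and an index $i\in\mathcal B(\theta)$. By Step 2, $i$ has an exact model on a set $S\subseteq K_1$ with $\sigma(K_1\setminus S)\le b_*$. For large $m$ we have $\sigma(K^m\setminus S)<2b_*$, and the leaf is no longer used. So $i$ has an exact model on $K^m$, and hence on $K_1$.

Thus each leaf has a constant $c>0$ such that every index that is $c$-active on a $\theta$-thick subset of $K_1$ has an exact model on $K_1$. Here $\theta$ is the same for all leaves. By Lemma 4, pass to a $\theta/2$-thick subcore of $K_1$ on which $c$ is bounded below. Step 1, with $U=K_1$ and $\tau=0$, gives both parts of Definition 6. ∎

*Proof of Theorem 7.* The second assertion follows from Lemma 9 by induction. For the first, treat the sets $J$ in order of size. Apply Lemma 10 to each, choosing the subcore thick enough to preserve the stability already obtained. ∎

We record one consequence.

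**Lemma 11.** *Let $L$ be stable with parameter $\theta$. Let $I\subseteq J$, let $S_0\subseteq K$, and let $z$ be bounded. Consider the subsets of $S_0$ that are $\theta/2$-thick in $K$ for $J$, and on which $L\varphi=z$ has a solution supported in $I$. Among them there is a largest.*

*Proof.* By stability, solutions can be chosen with norm at most $M\|z\|$. Two solutions, on $S$ and on $S'$, differ on $S\cap S'$ by an element of $\ker_I$. After this element is subtracted, they glue to a solution on $S\cup S'$. Weak-* limits handle increasing unions. So the essential union of all these sets is one of them. ∎

## 4. From stable to unobstructed systems

A *system* on a core $K$ consists of a tuple $u$ and a map
$$\Phi(P,z)=\bigl(h(P,z)-f(x),\ 1_{S_1}(P)\Phi_1(P,z),\ \dots,\ 1_{S_e}(P)\Phi_e(P,z)\bigr)$$
such that $\Phi(P,u(P))=0$ on $K$. The maps $h,\Phi_i$ are analytic near the closure of the graph of $u$, and $h$ may ignore some coordinates of $z$. We usually omit $P$. The system is *stable* if $L=d\Phi(u)$ is stable, where $d$ denotes the derivative in $z$.

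The hypothesis of Theorem 2 gives a system on a suitable core in $E$. By Theorem 7 we may assume that it is stable.

### Generating lists and formal solutions

A *list* is a finite family of elements $\psi^\nu\in\ker_{J_\nu}$, each with a specified *support* $J_\nu$. A *combination* is a sum $\sum c_\nu\psi^\nu$ in which $c_\nu$ is bounded and $J_\nu$-invariant. The list *generates* $\ker_I$ if every element of $\ker_I$ is a combination of the $\psi^\nu$ with $J_\nu\subseteq I$.

Attach a variable $a_\nu$ to each member of the list. Put $J(\alpha)=\bigcap_{\alpha_\nu>0}J_\nu$ and $J(0)=[n]$. A *formal solution* for the list is a series $U=\sum U_\alpha a^\alpha$ such that
$$U_0=u,\qquad U_{e_\nu}=\psi^\nu,\qquad\Phi(U)=0,$$
and each $U_\alpha$ is a tuple supported in $J(\alpha)$.

**Theorem 12.** *On some core in $E$ there is a stable system with a list that generates every $\ker_I$ and has a formal solution.*

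### Symmetries

A *symmetry with support $I$* is an affine vector field $\xi(z)=(M_jz_j+m_j)_j$ such that
$$d\Phi(z)\,\xi(z)=M'\Phi(z)\qquad\text{for }z\text{ near }u(P).$$
Here $M'$ is a bounded matrix function, and $M_j,m_j$ are bounded, $j$-invariant, and zero for $j\notin I$. The *value* $\xi(u)$ of the symmetry lies in $\ker_I$.

This value can be added to any list that has a formal solution. Introduce a new variable $b$ and replace $U$ by $\exp(b\xi)U$. Then $\Phi(\exp(b\xi)U)=e^{bM'}\Phi(U)=0$.

### Reducing the defect

Let $\mathcal D$ be a family of nonempty subsets of $[n]$, closed under taking nonempty subsets. Let $J$ be a minimal nonempty set outside $\mathcal D$. Consider lists with supports in $\mathcal D\cup\{J\}$ that generate $\ker_I$ for all $I$ in this family. Call a generator and its variable *new* if the support is $J$, and *old* otherwise.

A stable system has *defect at most $d$* if it has such a list, and a $J$-invariant set $Z$, with two properties:

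- After the new generators are multiplied by $1_Z$, the list has a formal solution.
- With at most $d$ exceptions, each new generator vanishes outside $Z$ or is the value of a symmetry with support $J$.

**Lemma 13.** *If some system has defect at most $d\ge1$, then some system on a subcore has defect at most $d-1$.*

*Proof.* Let $\theta$ be a stability parameter. Write $\deg\alpha$ for the degree of $a^\alpha$ in the new variables. Order monomials by $\deg$, then by total degree, then lexicographically. This is a well-order compatible with multiplication.

*Step 1: solving as far as possible.* We define coefficients $U_\alpha$ and decreasing sets $S_\alpha$. If $\deg\alpha=0$, take $U_\alpha$ from the given formal solution and put $S_\alpha=K$. On $Z$, take every coefficient from that solution.

In general, the coefficient of $a^\alpha$ in $\Phi(U)$ is $LU_\alpha+q_\alpha$, where $q_\alpha$ depends only on the coefficients at proper divisors of $a^\alpha$. Put $S_{<\alpha}=\bigcap_{\beta<\alpha}S_\beta$. By Lemma 11, let $S_\alpha\subseteq S_{<\alpha}$ be the largest set, $\theta/2$-thick for $J$, on which
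$$LU_\alpha=-q_\alpha$$
has a solution supported in $J(\alpha)$. Choose such a solution, with $U_{e_\nu}=\psi^\nu$. Put
$$S^k=\bigcap_{\deg\alpha\le k}S_\alpha,\qquad S^\infty=\bigcap_kS^k .$$

Each $P\in K\setminus S^\infty$ has a first index $\alpha(P)$ with $P\notin S_{\alpha(P)}$. For large $p\ge2$, Lemma 4 gives a $\theta/4$-thick subcore $K_1$ on which either $P\in S^\infty$ or $|\alpha(P)|\le p$.

*Step 2: the enlarged system.* Its unknown is a polynomial $V=\sum_{|\beta|\le p}V_\beta a^\beta$, with $V_\beta$ supported in $J(\beta)$. Its equations say that, for $|\beta|\le p$, the coefficient of $a^\beta$ in $\Phi(V)$ vanishes on $S^{\deg\beta}$. The truncation of $U$ solves it.

By Theorem 7 this system is stable on a $\theta/4$-thick subcore $K'$ of $K_1$. An element $W$ of its linearized kernel is called a *lift* of $W_0$.

The enlarged system has three kinds of symmetries.

- (α) A symmetry $z\mapsto Mz+m$ of $\Phi$ gives the symmetry $V\mapsto MV+m$.
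- (β) If $\beta\ne0$ and $J_\nu\subseteq J(\beta)$, the truncation of $V\mapsto a^\beta\partial_\nu V$ is a symmetry with support $J_\nu$.
- (γ) Translating a coordinate of $V_{\beta,j}$ on the $j$-leaves that do not meet $S^{\deg\beta}$ is a symmetry with support $\{j\}$. We use this only when $\deg\beta\ge1$.

For (β), note that $d\Phi(V)\,a^\beta\partial_\nu V=a^\beta\partial_\nu\Phi(V)$, and that $a^\beta\partial_\nu$ lowers neither the total degree nor $\deg$. Indeed, if $\nu$ is new, then $J\subseteq J(\beta)$ forces all the variables of $a^\beta$ to be new. For (γ), the coordinate occurs only in equations imposed on subsets of $S^{\deg\beta}$.

We need the following fact.

$(*)$ *A lift $W$ of zero, supported in $I\in\mathcal D\cup\{J\}$, is a combination of values of the symmetries (β) and (γ) with supports in $I$.*

Let $W_\beta$ be the first nonzero coefficient. Then $LW_\beta=0$ on $K'\cap S^{\deg\beta}$, which is $\theta$-thick for $I\cap J(\beta)$. By stability, on that set $W_\beta=\sum c_\nu\psi^\nu$ with $J_\nu\subseteq I\cap J(\beta)$. Subtract $\sum c_\nu a^\beta\partial_\nu U$. What remains of $W_{\beta,j}$ vanishes on every $j$-leaf meeting both $K'$ and $S^{\deg\beta}$, so it is removed by (γ). Continuing with the next coefficient proves $(*)$.

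*Step 3: a list with a formal solution.* Let $Z'\supseteq Z$ be the union of the $J$-leaves in which $K'\subseteq S^\infty$. Form the series $U(a+b)$, replace $b_\nu$ by $1_{Z'}b_\nu$ for new $\nu$, and truncate in $a$.

The result is a formal solution of the enlarged system, in the variables $b$. To check this, consider the coefficient of $a^\beta b^\gamma$ in its image under $\Phi$. If $\deg\gamma=0$, this coefficient vanishes on $S^{\deg\beta}$. Otherwise it carries the factor $1_{Z'}$, and so vanishes on all of $K'$.

The linear terms are lifts of the old generators, and of $1_{Z'}\psi^\nu$ for new $\nu$. Add the values of the symmetries (β) and (γ). Also add the lifts (α) of those new generators that are values of symmetries. Call the resulting list $\Lambda$.

The list $\Lambda$ has a formal solution. By $(*)$ it generates $\ker_I$ for $I\in\mathcal D$. It contains a lift of every non-exceptional generator. Each of its new members vanishes outside $Z'$ or is the value of a symmetry.

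*Step 4: the remaining generators.* Let $\psi^1,\dots,\psi^d$ be the exceptional generators; if there are fewer, there is nothing to prove. By stability, $\Lambda$ together with finitely many further elements $Y^i$ generates $\ker_J$ of the enlarged system. After subtracting combinations of $\Lambda$ and using $(*)$, we may assume that $Y^i=0$ on $Z'$ and
$$Y^i_0=\sum_{\nu\le d}c_{i\nu}\psi^\nu,$$
with $J$-invariant coefficients.

We show below that $(c_{i\nu})$ has rank less than $d$ almost everywhere. Granting this, choose on each leaf a nonzero minor of maximal size and maximal absolute value. By Cramer's rule, the other rows are combinations of its rows with coefficients bounded by $1$. By $(*)$, at most $d-1$ elements pieced together from the $Y^i$ then complete $\Lambda$ to a generating list. They vanish on $Z'$, so the defect is at most $d-1$.

Suppose that the rank is $d$ on a $J$-invariant set $A\subseteq K'\setminus Z'$ of positive measure. Shrink $A$ so that some $d\times d$ minor is bounded away from zero. Then every generator $\psi^\mu$ with $J_\mu\subseteq J$ has a lift $W^\mu$ on $A$, supported in $J_\mu$.

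Shrink $A$ again so that the first $\alpha$ with $K'\not\subseteq S_\alpha$ is the same in all its leaves. Then $A\subseteq S_{<\alpha}$, and $|\alpha|\le p$ by the choice of $K_1$. Choose a new $\nu$ with $\alpha_\nu>0$, and put $\gamma=\alpha-e_\nu$.

Work on $A$, modulo the monomials that come after $a^\gamma$ or have total degree above $p$. Let $U'=\sum_{\beta<\alpha}U_\beta a^\beta$. The series $\Phi(U')$ begins with $q_\alpha a^\alpha$. Differentiating it, and using $A\subseteq S^{\deg\gamma}$, we get
$$d\Phi(U')\,\partial_\nu U'\equiv\alpha_\nu q_\alpha a^\gamma,\qquad d\Phi(U')\,W^\mu\equiv0 .$$

Start with $Y=\partial_\nu U'$, whose coefficient $Y_\beta$ is supported in $J\cap J(\beta)$. If its first nonzero coefficient has $\beta<\gamma$, then $LY_\beta=0$. So $Y_\beta=\sum c_\mu\psi^\mu$ with $J_\mu\subseteq J\cap J(\beta)$. Subtract $\sum c_\mu a^\beta W^\mu$ from $Y$. This preserves the support condition and the value of $d\Phi(U')Y$.

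After finitely many steps, $LY_\gamma=\alpha_\nu q_\alpha$ on $A$, with $Y_\gamma$ supported in $J\cap J(\gamma)=J(\alpha)$. Since $A$ is $\theta/2$-thick for $J$, the maximality of $S_\alpha$ gives $A\subseteq S_\alpha$. This contradicts the choice of $\alpha$. ∎

*Proof of Theorem 12.* Enlarge $\mathcal D$ one set at a time, starting from the empty family. Suppose that a list generating the kernels for $\mathcal D$ has a formal solution. By Definition 6(b), the defect for the next set $J$ is finite, with $Z=\emptyset$. Lemma 13 reduces it to zero.

Every new generator that does not vanish outside $Z$ is then the value of a symmetry $\xi_\nu$. Applying the maps $\exp(a_\nu1_{Z^c}\xi_\nu)$ gives a formal solution for the whole list. ∎

Fix the system of Theorem 12. Let $G$ be an inverse for $[n]$, and put $\Pi=1-GL$. This is a projection onto $\ker L$.

**Corollary 14.** *On a ball around $0$ in $\ker L$ there is an analytic map $\kappa(\psi)=u+\psi+O(\|\psi\|^2)$, with values in the tuples, such that $\Phi(\kappa(\psi))=0$.*

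*Proof.* The map $\Theta(\varphi)=\Pi\varphi+G\Phi(u+\varphi)$ is analytic near $0$ in the Banach space of tuples, and $d\Theta(0)=1$. For small $\psi\in\ker L$ put $\kappa(\psi)=u+\Theta^{-1}(\psi)$, and let $F=\Phi\circ\kappa$.

Suppose that $F\neq0$, and let $F_k$ be its first nonzero homogeneous term. Take any $\psi=\sum c_\nu\psi^\nu\in\ker L$. Substitute $a_\nu=\lambda c_\nu$ in the formal solution and truncate. By the support conditions, this gives a curve of tuples
$$u(\lambda)=u+\lambda\psi+\cdots,\qquad\Phi(u(\lambda))=O(\lambda^{k+1}).$$
Put $\psi(\lambda)=\Pi(u(\lambda)-u)=\lambda\psi+O(\lambda^2)$. Then $\Theta(u(\lambda)-u)=\psi(\lambda)+O(\lambda^{k+1})$, so $u(\lambda)=\kappa(\psi(\lambda))+O(\lambda^{k+1})$. Hence $F(\psi(\lambda))=O(\lambda^{k+1})$, which gives $F_k(\psi)=0$. As $\psi$ was arbitrary, this is a contradiction. ∎

## 5. Solutions are Hölder on a set of positive measure

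*Proof of Theorem 2.* We now regard $f$ as a further unknown, with index $0$. An *extended tuple* is $\hat\varphi=(\varphi_0,\varphi)$, where $\varphi_0$ is a bounded function of $x$.

Replace $f(x)$ in $\Phi$ by a variable $z_0$. The resulting map has the form $\Lambda(P)H(P,z_0,z)$, where $\Lambda$ is a diagonal matrix of indicators. After a cutoff away from the graph of $(f,u)$, the map $H$ is smooth and compactly supported. The linearization is $\hat L\hat\varphi=L\varphi-(\varphi_0,0)$.

*Decomposing the error.* Apply $\bar E_0$ to the first block of $\hat L\hat\varphi$. This gives
$$\varphi_0=-\bar E_0(\hat L\hat\varphi)_1+\sum_j\bar E_0\,(\partial_{z_j}h)\,\bar E_j\varphi_j .$$
By the rank condition, $g_j$ is a submersion on every $0$-leaf. So the operators in the sum have bounded kernels with respect to Lebesgue measure. Substitute this formula in $\varphi=G\hat L\hat\varphi+G(\varphi_0,0)+\Pi\varphi$. We obtain
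$$\hat\varphi=\hat G\hat L\hat\varphi+R\hat\varphi+(0,\Pi\varphi).\tag{8}$$
Here $\hat G,R\in\mathcal A_{\{0,\dots,n\}}$ take values in the extended tuples, and $R$ has a bounded kernel.

Fix a small $\varepsilon>0$, and then $\eta_0\ll\varepsilon$. Lemma 5 gives smooth approximations $\tilde G$ of $\hat G\Lambda$ and $\tilde R$ of $R$, with error $\varepsilon$ off arbitrarily small sets. Lusin's theorem gives a smooth extended tuple within $\eta_0$ of $(f,u)$ off an arbitrarily small set. By Lemma 4, choose a subcore $K'$ that avoids these sets and is thick enough for (2) to hold for $\hat G$. The constants $C$ and the implied constants below do not depend on $\varepsilon$.

*One step of the iteration.* Suppose we have $\psi\in\ker L$ with $\|\psi\|\le\varepsilon$, and a smooth extended tuple $v$ on $B$ with
$$\|(f,\kappa(\psi))-v\|_{K'}\le\eta\le\varepsilon .$$
Let $\hat\varphi$ be this difference on $K'$, extended to $K$ without increasing its norm. Since $(f,\kappa(\psi))$ is an exact solution,
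$$\Lambda H(P,v)=-\hat L\hat\varphi+O(\varepsilon\eta)\qquad\text{on }K'.$$
Truncate each component of $H(P,v)$ smoothly at height $C\eta$. This gives a smooth function $e$ with
$$\|e\|_B\le C\eta,\qquad\|\nabla e\|_B\le C(1+\|\nabla v\|_B),\qquad\Lambda e=\Lambda H(P,v)\ \text{ on }K'.$$
Put
$$v'=v-\tilde Ge+\tilde R\hat\varphi,\qquad\psi'=\psi-\Pi\varphi .$$
On $K'$ we have $\tilde Ge=-\hat G\hat L\hat\varphi+O(\varepsilon\eta)$, by (2). Also $\kappa(\psi')=\kappa(\psi)-\Pi\varphi+O(\varepsilon\eta)$. So (8) and Lemma 5 give, for some $C\ge2$,
$$\|(f,\kappa(\psi'))-v'\|_{K'}\le C\varepsilon\eta,\qquad\|\nabla v'\|_B\le C\|\nabla v\|_B+C_\varepsilon,\qquad\|\psi'-\psi\|\le C\eta .$$

*Conclusion of the proof.* Take $\varepsilon\le C^{-4}$ and $\eta_0\le\varepsilon/(2C)$. Then the step can be repeated forever. After $k$ steps the error is at most $C^{-3k}$, and the gradient is $O(C^k)$.

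The $0$-th component of each approximation is a function of $x$ alone. Consider the points $x$ whose $0$-leaf meets $K'$; they form a set of positive measure. Off a null subset, any two of them satisfy
$$|f(x)-f(x')|\le2C^{-3k}+C'C^k|x-x'|\qquad\text{for all }k .$$
Choosing $k$ with $C^{-4k}$ comparable to $|x-x'|$ gives the exponent $3/4$. Finally, pass to a compact subset of positive measure. ∎

## 6. From Hölder to analytic solutions

We return to the setting of Theorem 1. Given $x_0\in X$, choose small closed balls $X_0$ around $x_0$ and $Y\subseteq\mathbb R^s$ such that the rank condition holds on $X_0\times Y$. For $x\in X_0$, the maps $g_j(x,\cdot)$ push Lebesgue measure on $Y$ to measures with uniformly bounded densities. They also pull meagre sets back to meagre sets. Moreover, there are analytic vectors $b_{jl}$ with $\partial_{x_l}g_j=(\partial_yg_j)\,b_{jl}$.

The next lemma, and the last step in the proof of Lemma 16, are due to Járai [6, 7]. We include the short proofs.

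**Lemma 15.** *Measurable solutions and Baire solutions are continuous.*

*Proof.* Let $x_k\to x_0$. If $f$ is measurable, Lusin's theorem shows that $f(g_j(x_k,\cdot))\to f(g_j(x_0,\cdot))$ in measure on $Y$. Along a subsequence there is a point $y$ at which convergence holds for every $j$.

If $f$ has the Baire property, its restriction to some comeagre set is continuous. Choose $y$ so that all the points $g_j(x_k,y)$, $k\ge0$, lie in that set.

In both cases (1) gives $f(x_k)\to f(x_0)$ along a subsequence, which suffices. ∎

**Lemma 16.** *Continuous solutions are $C^\infty$.*

*Proof. Hölder continuity.* By Theorem 2, every subset of $X$ of positive measure contains a compact set of positive measure on which $f$ is $3/4$-Hölder. So almost all of $X$ is a countable disjoint union of such sets. A finite union $A$ of them covers $\bigcup_jg_j(X_0\times Y)$ up to a set of small measure, and $f$ is $3/4$-Hölder on $A$.

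For any $x,x'\in X_0$ there is then a $y\in Y$ with all the points $g_j(x,y)$ and $g_j(x',y)$ in $A$. By (1), $f$ is $3/4$-Hölder on $X_0$.

*One derivative.* Let $f_k$ be the mollification of $f$ at scale $2^{-k}$. Let $\omega$ be a smooth bump function on $Y$ with integral $1$. The functions
$$F_k(x)=\int\omega(y)\,h\bigl(x,y,f_k(g_1),\dots,f_k(g_n)\bigr)\,dy$$
converge to $f$ on $X_0$.

Use the identity $\partial_{x_l}(f_k\circ g_j)=\partial_y(f_k\circ g_j)\,b_{jl}$. It writes $\partial_{x_l}F_k$ as a uniformly convergent term plus terms $\int a_k\,\partial_{y_m}w_k\,dy$, with $a_k$ compactly supported in $y$. Both $a_k$ and $w_k$ have consecutive differences $O(2^{-3k/4})$ and gradients $O(2^{k/4})$. Consecutive integrals therefore differ by
$$\int(a_{k+1}-a_k)\,\partial_{y_m}w_{k+1}-\int(\partial_{y_m}a_k)(w_{k+1}-w_k)=O(2^{-k/2}).$$
So $\nabla F_k$ converges uniformly, and $f\in C^1$.

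*Higher derivatives.* Let $f\in C^k$ with $k\ge1$. Differentiate (1) in $x$ and integrate against $\omega$. Then $Df(x)$ is a $C^k$ term plus integrals of $Df(g_j(x,y))$ against $C^k$ coefficients. In the $j$-th integral, use $g_j(x,y)$ as $r$ of the integration variables. The factor $Df$ no longer depends on $x$, so $Df\in C^k$. ∎

**Lemma 17.** *Smooth solutions are analytic.*

*Proof.* It suffices to find a point of analyticity in every $X_0$. For then $f$ is analytic on a dense open set. Given any $x$, we can choose $y$ with all the $g_j(x,y)$ in that set, and (1) shows that $f$ is analytic at $x$.

*A differential field.* Put $u_0=f(x)$ and $u_j=f\circ g_j$. Let $\mathcal P$ be the countable ring of functions of jets generated over $\mathbb Q$ by the coordinates of $P$, the jet coordinates of $u_0,\dots,u_n$, and all partial derivatives of $h$ and of the $b_{jl}$. It is closed under partial and total derivatives.

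By Baire's theorem there is an interior point $P_0$ of $X_0\times Y$ with the following property: any $F\in\mathcal P$ that vanishes on the jet of $u$ at $P_0$ also vanishes on its jets near $P_0$. These $F$ form a prime ideal $\mathfrak p$, closed under total derivatives. The fraction field $\mathbb K$ of $\mathcal P/\mathfrak p$ is a differential field, and evaluation at $P_0$ embeds it in $\mathbb R$.

Let $\delta F$ be the differential of $F$ in the jet coordinates. Let $M$ be the $\mathbb K$-vector space spanned by the differentials of these coordinates, modulo $\delta\mathfrak p$. Total derivatives commute with $\delta$, so $M$ is a module over $\mathbb K[\partial_x,\partial_y]$.

Let $M_k$ be the span of the $\delta\partial^\alpha u_j$ with $j\ge1$ and $|\alpha|\le k$. Let $m$ be a component of $\delta u_0$. Then $\partial_ym=0$, and $m\in M_0$ by (1). Let $N_k$ be the span of the derivatives of $m$ of order at most $k$, and let $N=\bigcup N_k$.

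*The space $N$ is finite-dimensional.* We use the Artin–Rees argument. The module $\bigoplus M_k/M_{k-1}$ is finitely generated over a polynomial ring, and hence so is the submodule induced by $N$. Lifting its generators gives a constant $c$ with $N\cap M_k\subseteq N_{k+c}$ for all $k$.

Fix $l$. The operator $\xi_j=\partial_{x_l}-b_{jl}\cdot\partial_y$ kills $\delta u_j$. Principal symbols commute, so $Q=\xi_1\cdots\xi_n$ maps $M_k$ into $M_{k+n-1}$. With $i=c+1$, we get
$$Q^im\in N\cap M_{i(n-1)}\subseteq N_{in-1}.$$
On the other hand, $Q^im\equiv\partial_{x_l}^{in}m$ modulo $N_{in-1}$. So $\partial_{x_l}^{in}m\in N_{in-1}$ for every $l$. Hence, for some $k$, each $\delta\partial_x^\alpha u_0$ with $|\alpha|=k$ is a linear combination of the $\delta\partial_x^\beta u_0$ with $|\beta|<k$.

*A differential equation.* Work in a finite jet space that contains all the variables in these relations. Let $\jmath$ be the jet of $u$ at $P_0$. Choose a maximal family $F_1,\dots,F_p\in\mathfrak p$ on this space with independent differentials at $\jmath$. It defines an analytic manifold $V$, which contains the jets of $u$ near $P_0$.

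Cramer's rule gives a tangent frame of $V$ near $\jmath$ with coefficients in $\mathcal P$. By maximality, its vector fields map the elements of $\mathfrak p$ on this space into $\mathfrak p$. These elements therefore vanish to infinite order on $V$ at $\jmath$, and so vanish on $V$ near $\jmath$.

Applying this to minors shows that every map with components in $\mathcal P$ has constant rank on $V$ near $\jmath$. By the relations above, adjoining the coordinates $\partial_x^\alpha u_0$, $|\alpha|=k$, to the map $(P,(\partial_x^\beta u_0)_{|\beta|<k})$ does not raise its rank. By the constant rank theorem, these coordinates are analytic functions of that map on $V$.

Now fix $y$ at its value in $P_0$. The function $w=(\partial^\beta f)_{|\beta|<k}$ satisfies a system $\partial_{x_l}w=R_l(x,w)$ with analytic $R_l$. Along rays this is an analytic ordinary differential equation that depends analytically on the direction. So $w$ is analytic. ∎

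## Conclusion

Under the rank condition alone, measurable and Baire solutions of (1) are analytic. The classical method of solving such equations by differentiation therefore finds all of them.

We used the analyticity of the data already to reach Hölder continuity, in Lemma 3 and Corollary 14. The proof does not decide whether continuous solutions are smooth when $h$ and the $g_j$ are only $C^\infty$.

## Appendix

### Proof of Lemma 3

The word $E_{I_1}\cdots E_{I_m}$ integrates over chains $P_0,\dots,P_m$ in which $P_k$ lies on the $I_k$-leaf of $P_{k-1}$. The density is smooth and compactly supported. Fix $P_0$. We claim that the map from chains to their endpoints in the $J$-leaf is a submersion almost everywhere. The argument is that of Chow's theorem.

By analyticity, off a null set of chains all the maps to $P_k$ have locally constant rank. Their local images are analytic manifolds $M_k$ of nondecreasing dimension.

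Suppose that $\dim M_k=\dim M_{k-1}$. Then both manifolds are open pieces of one connected analytic manifold that is a union of $I_k$-leaves. So $M_k$ is tangent to the frames with index in $I_k$. By analytic continuation, it is also tangent to every frame field that was tangent to $M_{k-1}$.

If the dimension is constant through a whole block, the last manifold of the block is tangent to all the frames with index in $J$. It is then tangent to their brackets, so it is open in the $J$-leaf. Otherwise the dimension rises in each of the $\ell$ blocks, and is again full at the end. This proves the claim.

The chains at which the endpoint map is not a submersion form a closed set, which is null for each $P_0$. Take continuous cutoffs that equal $1$ near this set and decrease to its indicator. By Dini's theorem, one of them has mass at most $\varepsilon$ for every $P_0\in B$. The rest of the density is supported in a compact set of submersive chains, so it contributes an operator dominated by $C_\varepsilon E_J$. ∎

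### Proof of Lemma 4

Let $\mu=\chi\,dP$. We consider only leaves that meet $B_0$. On them the functions $E_I1$ are bounded below.

*Small sets expand.* Let $J=I\cup I'$. Inside one $J$-leaf, let $D$ be a union of $I'$-leaves of total measure at most $\vartheta$. Put $A=E_IE_{I'}$. The word $(A^*A)^\ell$ is rich, so Lemma 3 and Jensen's inequality give
$$\|E_I1_D\|_2^2\le C\|A1_D\|_2^2\le C(\varepsilon+C_\varepsilon\vartheta)^{1/\ell}\,\|1_D\|_2^2 .$$
Optimizing in $\varepsilon$, we get
$$\|E_I1_D\|_2^2\le\omega(\vartheta)\,\|1_D\|_2^2,\qquad\text{where }\omega(\vartheta)\to0\text{ as }\vartheta\to0.\tag{9}$$

*The construction.* Choose thresholds $\theta_I\le\theta$ that decrease very fast with $|I|$. Let $N^0=N$. Obtain $N^{m+1}$ from $N^m$ by adding every $I$-leaf on which $E_I1_{N^m}>\theta_I$. Put $N^*=B_0\cap\bigcup_m N^m$. This assignment is monotone, and $K\setminus N^*$ is $\theta$-thick. It remains to bound the measure of $N^*$.

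Let $D_I^m$ be the union of the $I$-leaves that, at some stage $k<m$, exceeded their threshold while no $J$-leaf containing them, with $J\supsetneq I$, exceeded its own. Then $N^m=N\cup\bigcup_ID_I^m$.

At such a stage the leaf misses every $D_J^k$ with $J\supsetneq I$. If $k$ is the first such stage, it also misses $D_I^k$. So it has measure at least $2^{-n-1}\theta_I$ in $N$, or in some $D_{I'}^k$ with $I'\not\supseteq I$.

For $N$, and for $I'\subsetneq I$, apply Markov's inequality. For $I'$ incomparable with $I$, apply Chebyshev's inequality and (9) in each $(I\cup I')$-leaf. There take $D=D_{I'}^k$, for the last $k\le m$ at which that leaf is within its threshold. We obtain
$$\theta_I^2\,\mu(D_I^{m+1})\le C\mu(N)+C\theta_I\sum_{I'\subsetneq I}\mu(D_{I'}^m)+C\sum_{I'\text{ incomparable with }I}\omega(\theta_{I\cup I'})\,\mu(D_{I'}^m).$$

In each term, the coefficient of $\mu(D_{I'}^m)$ involves the threshold of a set larger than $I'$. So the thresholds can be chosen such that $t_m=\sum_I\theta_I^2\mu(D_I^m)$ satisfies $t_{m+1}\le C\mu(N)+t_m/2$. Hence $|N^*|\le C|N|$.

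The same proof works inside a $J$-leaf, using only the sets $I\subseteq J$. ∎

### Proof of Lemma 5

Every word of length at least $\ell^k$ whose content has at most $k$ elements contains a rich factor. Indeed, cut it into $\ell$ blocks of length at least $\ell^{k-1}$. Either all the blocks have the same content, or induction applies to one of them.

By Lemma 3, the kernel of a rich factor with content $J$ is absolutely continuous with respect to that of the single letter $E_J$. Let $\mu_P$ be the kernel at $P$ of the sum of all words of length at most $\ell^{n+1}$, including the empty word. Replacing rich factors by single letters shows that the kernel of every word is absolutely continuous with respect to $\mu_P$. The same then holds for every operator in $\mathcal A_{\{0,\dots,n\}}$.

Write $T=E_jT'$ with $T'=(E_j1_K)^{-1}1_KT$. The kernel of $T'$ has the form $k(P,Q)\,\mu_P(dQ)$, with $\int|k|\,d\mu_P\le\|T'\|$. Approximate $k$ in $L^1(dP\,\mu_P(dQ))$ by a smooth function $\tilde k$. After multiplying by a smooth function of $P$, we may also assume that $\int|\tilde k|\,d\mu_P\le\|T'\|+1$ for every $P$.

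Let $\tilde T'$ be the operator with kernel $\tilde k\,\mu_P$, and put $\tilde T=E_j\tilde T'$. On $K$, the error $|Tv-\tilde Tv|$ is at most $\|v\|_B$ times a fixed function with small integral. This gives the first inequality.

Differentiating under the integral in a chart gives $|\nabla E_Ia|\le CE_I|\nabla a|+C\|a\|_B$. Since $\mu_P$ involves only words of bounded length, it follows that
$$|\nabla\tilde T'v(P)|\le C\int|\tilde k|\,|\nabla v|\,d\mu_P+C_{\tilde k}\|v\|_B ,$$
with $C$ independent of $\tilde k$. This gives the second inequality.

If $T$ has a bounded kernel with respect to Lebesgue measure, use Lebesgue measure in place of $\mu_P$ and differentiate only $\tilde k$. ∎
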